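\documentclass[prb,amsmath,amssymb]{revtex4}
\begin{document}
\title{The Possible Dependences of Thermo-E.M.F. on Carrier Lifetime in
Inhomogeneous Bipolar Semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear thermo-e.m.f. and resistance of a planar bipolar structure are
obtained for arbitrary profiles of doping and lifetime and for any Debye radius,
with the temperature field found self-consistently. All possible dependences of
the thermo-e.m.f. on the recombination rate are then determined. After an
explicit normalization, the e.m.f. per unit heat flux is the Laplace--Carson
transform of a function with values between 0 and 1. Conversely, every such
transform can be approached by doping a single semiconductor with a wide enough
gap $\varepsilon_g$. This gives optimal inequalities between the e.m.f.'s at two
lifetimes and an optimal limit on the sensitivity to lifetime. The resistance is
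always monotonic in the lifetime, but the e.m.f. can reverse its sign many
times. For large $\varepsilon_g/T$, the greatest possible number of reversals
whose amplitude is at least a quarter of the difference between the hole and
electron thermoelectric powers lies between $\varepsilon_g/9T$ and
$2\varepsilon_g/T+\mathrm{const}$.
\end{abstract}

\maketitle

\section{Introduction}
A temperature gradient splits the Fermi level of a bipolar semiconductor into
two quasi-levels already in the linear approximation.\cite{G95} Gurevich
\emph{et al.}\cite{G02} calculated the resulting thermo-e.m.f. and resistance of
a homogeneous quasi-neutral slab with a linear temperature field. As
recombination weakens, their e.m.f. moves monotonically from the textbook value
to the purely electronic one, so that in a $p$-type sample it changes sign once.

Later work added band bending at the contacts,\cite{Konin} the influence of
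recombination on the temperature field,\cite{Lash} and space
charge.\cite{Ballardo} Related effects were studied in diodes,\cite{Ravich} in
graphene,\cite{Foster} and in structures with barriers for minority
carriers.\cite{Bahk} The recent work closest to ours is that of Petrov and
Svintsov.\cite{Petrov} They solved the problem for a symmetric abrupt $p$--$n$
junction with a prescribed hot spot. They too found a monotonic passage between
two limits, with one change of sign. These results concern particular
structures, and they leave three questions open.

The first is the form of the general expression, when the structure is arbitrary
and neither quasi-neutrality nor a given temperature field is assumed. It is
given by Eqs.~(\ref{ohm}) and (\ref{series}).

The second is the principal one: which functions of the lifetime can the
thermo-e.m.f. be? We show that Eq.~(\ref{laplace}) holds for every planar
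structure, and that no further restriction common to all structures exists. The
optimal inequalities (\ref{twopoint}) and (\ref{slope}) follow.

The third is whether a single reversal of sign is a general rule. It is not.
Equation~(\ref{count}) shows that the greatest number of reversals of finite
amplitude is of the exact order $\varepsilon_g/T$. To our knowledge, the second
and third questions have not been answered before.

Several of our tools are borrowed. Spectral representations with respect to a
material parameter are familiar from the theory of composites.\cite{Bergman} The
layered structure of Sec.~\ref{s:all} imitates Erlang's method of
stages,\cite{Neuts} and the extremal functions used there are those of Markov's
moment problem.\cite{Krein} The estimate in Sec.~\ref{s:rev} uses the heat-flow
method with a Bellman function.\cite{Bellman} What is needed from these methods
is derived below.

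\section{The Basic Equations and Boundary Conditions}\label{s:eq}
Consider a structure $0\le x\le L$ of unit cross-section between two metal
leads. Electrons, holes and phonons have a common temperature $T+\delta T(x)$,
measured in energy units. Let $\varphi_{n,p}(x)$ be the deviations of the
electrochemical potentials (Fermi quasi-levels) from their common equilibrium
value. In the linear approximation the partial currents and the heat flux
are\cite{Wachutka}
\begin{equation}
j_{n,p}=-\sigma_{n,p}\left(\varphi_{n,p}'+\alpha_{n,p}\,\delta T'\right),\qquad
q=T(\alpha_nj_n+\alpha_pj_p)-\kappa\,\delta T' .
\label{flux}
\end{equation}
A prime denotes $d/dx$. The conductivities $\sigma_{n,p}=1/\rho_{n,p}$, the
thermoelectric powers $\alpha_{n,p}$ and the thermal conductivity $\kappa>0$ are
taken in equilibrium. They are arbitrary piecewise continuous functions of $x$,
subject to the usual signs $\alpha_n\le0\le\alpha_p$. We write
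$\alpha_d=\alpha_p-\alpha_n$ and suppose that it does not vanish identically.

Conservation of charge and energy makes $j=j_n+j_p$ and $q$ constant. The heat
released by recombination is included in the condition $q'=0$. By detailed
balance, the linearized recombination rate is proportional to the splitting
$\psi=\varphi_p-\varphi_n$, and in the metal there is no splitting. Hence
\begin{equation}
j_p'=-s\,r(x)\,\psi,\qquad \psi(0)=\psi(L)=0 .
\label{rec}
\end{equation}
The profile $r(x)\ge0$ is arbitrary. The factor $s>0$ scales all the
recombination rates together and leaves the equilibrium state unchanged, so that
every lifetime is proportional to $1/s$. For interband recombination with
capture factor $k$, for example, $sr=e^2kn_0p_0/T$.

The perturbation of the electric potential enters Eqs.~(\ref{flux}) and
(\ref{rec}) only through $\varphi_{n,p}$. Poisson's equation is therefore needed
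only for the equilibrium state, as was also noted in Ref.~\onlinecite{Petrov}.
No assumption about the Debye radius is made.

Contacts are regarded as layers of the structure. The contact of
Ref.~\onlinecite{G02}, with a fixed surface recombination velocity $S$, is a
thin layer with $r=0$ that resists only the hole current. Its resistance is
\begin{equation}
\rho_c=\frac{T(n_0+p_0)}{e^2n_0p_0S},
\label{contact}
\end{equation}
because the condition $|j_p|=eS|\delta n|$ is the same as $|\psi|=\rho_c|j_p|$.
The surface resistance to the total current belongs to the external circuit.

Let us introduce
\begin{equation}
z_n=\rho_n-\frac{T\alpha_n\alpha_d}{\kappa},\qquad
z_p=\rho_p+\frac{T\alpha_p\alpha_d}{\kappa},\qquad
z=z_n+z_p=\rho_n+\rho_p+\frac{T\alpha_d^2}{\kappa},\qquad
\gamma=\frac{\alpha_d}{\kappa}.
\label{zdef}
\end{equation}
All four quantities are non-negative. Solving Eqs.~(\ref{flux}) for the
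gradients, we find
\begin{gather}
-\delta T'=\frac{q-T\alpha_nj}{\kappa}-T\gamma j_p,\qquad
\varphi_n'=\frac{\alpha_nq}{\kappa}
-\left(\rho_n+\frac{T\alpha_n^2}{\kappa}\right)j+z_nj_p,
\label{grad}\\
\psi'=-zj_p+z_nj+\gamma q .
\label{psi}
\end{gather}
Equations~(\ref{rec}) and (\ref{psi}) form a closed boundary problem.

Infinitely thin layers require one remark. The problem keeps its form under a
change of coordinate if $z_n,z_p,\gamma,r$ are transformed as densities, so a
thin layer may be stretched to unit length. A recombination sheet then becomes
an interval on which only $r$ is nonzero, and the contact (\ref{contact})
becomes one on which only $z_p$ is nonzero.

The problem is uniquely solvable for any non-negative integrable coefficients
with $\int z\,dx>0$. Indeed, for $j=q=0$ the solution starting from $j_p(0)=1$,
$\psi(0)=0$ has $j_p\ge1$, whence $\psi(L)\le-\int z\,dx<0$. By Gronwall's
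inequality, solutions of the initial value problem depend continuously on the
coefficients in the $L^1$ norm, uniformly on bounded intervals of $s$. The same
is then true for the boundary problem.

We therefore carry out the general derivations for \emph{regular} structures, in
which $z_n,z_p,r$ are bounded above and away from zero. Sheets and contacts are
limits of these.

\section{Thermodynamic Equilibrium in an Inhomogeneously Doped Semiconductor}
\label{s:mat}
The general results will hold for any heterostructure. To show that they are
optimal we shall use a much narrower class: one non-degenerate semiconductor, in
which only the doping and $r$ depend on $x$.

Let its mobilities $b_{n,p}$, effective densities of states $N_{c,v}$, and
thermal conductivity $\kappa$ be constant. The limit of large
$g=\varepsilon_g/T$ will always be taken with these quantities and $T$ fixed.
The equilibrium state is described by $u(x)=\frac12\ln(\sigma_n/\sigma_p)$,
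which is the equilibrium potential in units of $T/e$, up to a constant. With
$n_i^2=N_cN_v\exp(-g)$, Boltzmann statistics give
\begin{equation}
\begin{gathered}
\rho_{n,p}=\rho_i\exp(\mp u),\qquad
\rho_i=\frac{1}{e n_i\sqrt{b_nb_p}},\qquad
u_*=\frac12\ln\frac{N_cb_n}{N_vb_p},\\
e\alpha_n=-\left(c_n+\frac g2-u+u_*\right),\qquad
e\alpha_p=c_p+\frac g2+u-u_* .
\end{gathered}
\label{mat}
\end{equation}
The positive constants $c_{n,p}$ depend on the scattering mechanism. Thus
$e\alpha_d=g+c_n+c_p$ does not depend on the doping.

Non-degeneracy means that $n_0/N_c$ and $p_0/N_v$ do not exceed $\exp(-g_0)$,
with a fixed margin $g_0>0$. Equivalently,
\begin{equation}
|u-u_*|\le g/2-g_0 .
\label{nondeg}
\end{equation}
Every smooth $u(x)$ obeying (\ref{nondeg}) is an exact equilibrium state. It is
enough to choose the net density of fixed positive charges as
$n_0-p_0-(\epsilon T/4\pi e^2)u''$, where $\epsilon$ is the dielectric constant.
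The profile $r(x)$ is set independently by the density of recombination centers.

In this material
\begin{equation}
z=2\rho_i(\cosh u+\beta_0)\ge z_{\min}=2\rho_i(1+\beta_0),\qquad
\beta_0=\frac{T\alpha_d^2}{2\kappa\rho_i}=O\!\left(g^2\exp(-g/2)\right).
\label{zmat}
\end{equation}
The number $\beta_0$ is the largest possible ratio of the bipolar thermal
conductivity to $\kappa$. Since $|\alpha_{n,p}|\le\alpha_d$, we also have
\begin{equation}
z_n\le z_{\min}\ \ \text{for } u\ge0,\qquad
z_p\le z_{\min}\ \ \text{for } u\le0 .
\label{major}
\end{equation}

\section{Fermi Quasi-levels and General Expressions for Thermo-E.M.F. without
Quasi-neutrality}\label{s:gen}
We return to an arbitrary regular structure and define
\begin{equation}
\langle v,w\rangle=\int_0^Lvw\,z\,dx,\qquad D=\int_0^L\gamma\,dx,\qquad
t=\frac{z_n}{z},\qquad h=\frac{\gamma}{Dz}.
\end{equation}
Then
\begin{equation}
0\le t\le1,\qquad h\ge0,\qquad\langle h,1\rangle=1 .
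\label{th}
\end{equation}
When $T\alpha_d^2/\kappa$ is negligible, $t$ is the hole fraction
$\sigma_p/(\sigma_n+\sigma_p)$ of the conductivity.

Consider the Sturm--Liouville operator $Hw=-z^{-1}(w'/r)'$ with $w'/r=0$ at both
ends. It is self-adjoint and non-negative in the above scalar product. Let
$0=\omega_0<\omega_1<\dots$ be its eigenvalues, and let $t_k,h_k$ be the
coefficients of $t,h$ in its orthonormal eigenfunctions. Substituting
$\psi=-j_p'/(sr)$ into Eq.~(\ref{psi}) gives
\begin{equation}
j_p=P_s\,(jt+qDh),\qquad P_s=s\,(s+H)^{-1}.
\label{jp}
\end{equation}
This determines $\psi$. Both quasi-levels and the temperature then follow from
Eq.~(\ref{grad}) by integration.

For $U=\varphi_n(L)-\varphi_n(0)$ and $\Delta T=\delta T(0)-\delta T(L)$ we
obtain
\begin{equation}
U=Aq-R_aj,\qquad \Delta T=Wq-TAj .
\end{equation}
Here $A$ is the open-circuit e.m.f. per unit heat flux and $W$ is the thermal
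resistance. Closing the circuit by $U=R_{ex}j$ and eliminating $q$, we arrive at
\begin{equation}
j(R_s+R_{ex})={\cal E}=\alpha\,\Delta T,\qquad
\alpha=\frac AW,\qquad R_s=R_a-\frac{TA^2}{W},
\label{ohm}
\end{equation}
where
\begin{equation}
\begin{gathered}
A=D\,[f(s)-\chi],\qquad
f(s)=\langle h,P_st\rangle=\sum_k\frac{s\,h_kt_k}{s+\omega_k},\qquad
\chi=\frac1D\int_0^L\frac{|\alpha_n|}{\kappa}\,dx,\\
W=W_0-TD^2\sum_k\frac{s\,h_k^2}{s+\omega_k},\qquad
W_0=\int_0^L\frac{dx}{\kappa},\qquad
R_a=\int_0^L\left(\rho_n+\frac{T\alpha_n^2}{\kappa}\right)dx
-\sum_k\frac{s\,t_k^2}{s+\omega_k}.
\end{gathered}
\label{series}
\end{equation}
The constants $D$ and $\chi\in[0,1]$ do not involve recombination. The whole
dependence of $A$ on the lifetime is therefore contained in $f(s)$.

The function $W(s)$ decreases to $W_\infty=\int dx/[\kappa(1+\beta)]>0$, where
$\beta=T\alpha_d^2/[\kappa(\rho_n+\rho_p)]$. Hence the sign of the e.m.f. is
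that of $f-\chi$, whether $q$ or $\Delta T$ is held fixed. In the material of
Sec.~\ref{s:mat} we have $\beta\le\beta_0$, so that
\begin{equation}
\frac{\alpha(s)}{\alpha_d}=[f(s)-\chi]\,\frac{W_0}{W},\qquad
1\le\frac{W_0}{W}\le1+\beta_0 .
\label{alpha}
\end{equation}

The resistance $R_s$ never increases with $s$. Indeed, $R_sj^2$ is the minimum
over $q$ of $R_aj^2-2Ajq+Wq^2/T$. This form depends on $s$ only through the term
$-\langle y,P_sy\rangle$ with $y=jt+qDh$, which is non-increasing.

As a check, take a homogeneous slab $|x|<a$ with the contacts (\ref{contact}).
Inside it $j_p$ is a constant plus a multiple of $\cosh\lambda x$, where
$\lambda^2=srz$, and $\psi(\pm a)=\pm\rho_cj_p(\pm a)$. The mean of $j_p$ equals
$(1-F)(jt+qDh)$, with $F=(\lambda a\coth\lambda a+\lambda^2\tau aS)^{-1}$ and
$\tau$ the lifetime. Equation~(\ref{ohm}) becomes
\begin{equation}
\alpha=\alpha_n+\alpha_dG,\qquad R_s=\frac{2a}{\sigma_n}(1-G),\qquad
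G=\frac{\sigma_p}{\sigma_n+\sigma_p}\,\frac{1-F}{1+\beta F}.
\end{equation}
At $\beta=0$ these are the expressions of Ref.~\onlinecite{G02}. The factor
$1+\beta F$ and the change in $\lambda$ describe the distortion of the
temperature field by recombination (compare Ref.~\onlinecite{Lash}).

In this slab $t$ is proportional to $h$. All the products $h_kt_k$ are then
non-negative, which explains why at most one reversal occurs. In general these
products have both signs, and the series alone says little about the shape of
$f$.

\section{The Possible Dependences of Thermo-E.M.F. on the Recombination Rate}
\label{s:all}
We first find a restriction that every structure obeys. Clearly $P_s1=1$. Let
$y\ge0$, $w=P_sy$ and $v=\min(w,0)$. Multiplying $(s+H)w=sy$ by $v$ and
integrating by parts gives
\[
s\langle v,v\rangle+\int_0^L\frac{v'^2}{r}\,dx=s\langle y,v\rangle\le0 ,
\]
so $v=0$. Thus $P_s$ preserves positivity and constants. The same is true of
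$\exp(-\theta H)=\lim_{N\to\infty}(P_{N/\theta})^N$ for $\theta>0$.

By Eq.~(\ref{th}), the function $m(\theta)=\langle h,\exp(-\theta H)t\rangle$
therefore lies between 0 and 1. Since
$P_s=s\int_0^\infty\exp(-s\theta)\exp(-\theta H)\,d\theta$, we conclude that
\emph{in every planar structure}
\begin{equation}
f(s)=f_m(s)\equiv s\int_0^\infty\exp(-s\theta)\,m(\theta)\,d\theta,\qquad
0\le m(\theta)\le1 .
\label{laplace}
\end{equation}
The set of measurable $m$ with values in $[0,1]$ is weak-$*$ compact. Hence
Eq.~(\ref{laplace}) survives pointwise limits, and it holds with sheets and with
the contacts (\ref{contact}), including $S\to0$.

We now show that this is the only restriction. Take the material of
Sec.~\ref{s:mat} with $\beta_0\le1$, and a number $0<\eta<1$. Build a stack of
homogeneous layers $k=0,\dots,N$ without recombination, between ideal contacts.
The layer $k=0$ has any thickness $d_0$ and doping $u_0$. For $k\ge1$ put
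\begin{equation}
d_k=\eta\,2^{-k}d_0,\qquad
\cosh u_k+\beta_0=2^k\eta^{-k-1}(\cosh u_0+\beta_0).
\label{stack}
\end{equation}
The sign of $u_k$, that is, the type of the layer, remains free.

From here on, an index $k$ labels the layers. Equations~(\ref{zmat}),
(\ref{major}) and (\ref{stack}) give the following properties.
\begin{enumerate}
\item[(i)] The integrals $Z_k$ of $z$ over the layers satisfy
$Z_{k+1}=Z_k/\eta$.
\item[(ii)] The fractions $\pi_k=d_k/L$ satisfy $\sum_{k\ge1}\pi_k\le\eta$.
\item[(iii)] For $k\ge1$, the value $t^{(k)}$ of $t$ is at most $\eta$ if
$u_k>0$ ($n$-type), and at least $1-\eta$ if $u_k<0$ ($p$-type).
\item[(iv)] $|u_k|\le|u_0|+(k+1)\ln(2/\eta)+\ln2$.
\end{enumerate}
Between the layers $k$ and $k+1$ we place a recombination sheet with
$\int r\,dx=M_k=1/(\nu_kZ_k)$. The numbers $\nu_k>0$ are at our disposal.

Set $j=0$ and $q=1/D$, so that $f=\int z_nj_p\,dx$. The hole current has a
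constant value in each layer, which we denote by $y_k/Z_k$. By
Eq.~(\ref{psi}), $\psi$ increases across the layer by $\pi_k-y_k$. By
Eq.~(\ref{rec}), $j_p$ changes across the sheet by $-sM_k\psi$. Therefore
\begin{equation}
\begin{gathered}
\nu_k\,(y_k-\eta\,y_{k+1})=s\sum_{l\le k}(\pi_l-y_l)\qquad(0\le k<N),\\
\sum_{k=0}^Ny_k=1,\qquad y_k\ge0,\qquad f=\sum_{k=0}^Nt^{(k)}y_k .
\end{gathered}
\label{chain}
\end{equation}
The sum rule expresses $\psi(L)=0$, and $y_k\ge0$ follows from the positivity of
$P_s$. Note that the equations for $y_k$ contain neither $g$ nor $d_0$.

As $\eta\to0$ at fixed $N$ and $\nu_k$, the system tends to a non-singular
triangular one. Uniformly on bounded intervals of $s$, its solution tends to
\begin{equation}
y_k=\frac{s}{s+\nu_k}\prod_{l<k}\frac{\nu_l}{s+\nu_l}\quad(k<N),\qquad
y_N=\prod_{l<N}\frac{\nu_l}{s+\nu_l}.
\label{stages}
\end{equation}
Thus, as recombination weakens, the weight $y_k$ passes to ever deeper layers,
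and the e.m.f. records their types in turn.

Now let a measurable $m$ with values in $[0,1]$, a number $\chi_0\in(0,1)$ and
an interval $0<s_-\le s\le s_+$ be given. Take all $\nu_k=\nu$. Define a step
function $m_\nu$ successively on the cells $k/\nu\le\theta<(k+1)/\nu$. Its value
$\xi_k$ on a cell is 1 if $\int_0^{k/\nu}(m_\nu-m)\,d\theta\le0$, and 0
otherwise. By induction,
\begin{equation}
\left|\int_0^\theta(m_\nu-m)\,d\theta'\right|\le\frac1\nu
\qquad\text{for all }\theta .
\label{greedy}
\end{equation}
Make the layer $k\ge1$ of $p$-type if $\xi_k=1$ and of $n$-type if $\xi_k=0$.

Put $\zeta=\nu/(s+\nu)$ and $\tilde s=\nu\ln(1+s/\nu)\le s$, so that
$\zeta=\exp(-\tilde s/\nu)$. By (iii) and Eq.~(\ref{stages}), up to an error
that vanishes with $\eta$, the function $f$ differs from
\[
\sum_{k=0}^\infty\xi_k(1-\zeta)\zeta^k=f_{m_\nu}(\tilde s)
\]
by at most $s/\nu+\zeta^N$. The two terms account for the layer $k=0$ and for
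the end of the stack. Integration by parts and Eq.~(\ref{greedy}) give
$|f_{m_\nu}(\tilde s)-f_m(\tilde s)|\le s/\nu$. Finally, $f_m(\tilde s)\to
f_m(s)$ uniformly on the interval as $\nu\to\infty$. Choosing first $\nu$ large,
then $N$ large, and then $\eta$ small, we make $f$ as close to $f_m$ as we wish.

Next take $u_0=(\frac12-\chi_0)g$. By Eq.~(\ref{mat}) and (ii),
$|\chi-\chi_0|\le\eta+O(1/g)$. By (iv), condition (\ref{nondeg}) holds in all
the layers when $g$ is large. The factor $W_0/W$ in Eq.~(\ref{alpha}) then tends
to one.

It remains to replace each sheet by a thin layer across which $u$ varies
smoothly and monotonically, and to add a small positive $r$ everywhere. By the
continuity shown in Sec.~\ref{s:eq}, this changes $f$ and $\chi$ arbitrarily
little. By Sec.~\ref{s:mat}, the resulting profile satisfies Poisson's equation
exactly.

We have proved the converse of Eq.~(\ref{laplace}). \emph{For any $m$, $\chi_0$,
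$s_\pm$ as above and any prescribed accuracy, every semiconductor of
Sec.~\ref{s:mat} with large enough $\varepsilon_g/T$ admits profiles of doping
and recombination for which $\alpha(s)/\alpha_d$ equals $f_m(s)-\chi_0$ to that
accuracy throughout $s_-\le s\le s_+$.}

Let us draw the consequences for measurements at two lifetimes. With
$w=\exp(-s\theta)$ and any $\mu>1$, Eq.~(\ref{laplace}) reads
\[
f(s)=\int_0^1m\,dw,\qquad f(\mu s)=\int_0^1\mu w^{\mu-1}m\,dw .
\]
The weight $\mu w^{\mu-1}$ increases with $w$. At given $f(s)$, the second
integral is therefore least when $m$ is the indicator of $w<f(s)$, and greatest
when $m$ is the indicator of $w>1-f(s)$. Hence
\begin{equation}
f(s)^\mu\le f(\mu s)\le1-[1-f(s)]^\mu .
\label{twopoint}
\end{equation}
For instance, halving all lifetimes changes $f$ by at most $f(1-f)\le1/4$.
Letting $\mu\to1$, we get
\begin{equation}
f\ln f\le\frac{df}{d\ln s}\le-(1-f)\ln(1-f),\qquad
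\left|\frac{df}{d\ln s}\right|\le\exp(-1).
\label{slope}
\end{equation}
The extremal functions are $\exp(-s\theta_0)$ and $1-\exp(-s\theta_0)$. Both can
be approached by doping, so \emph{none of the inequalities (\ref{twopoint}),
(\ref{slope}) can be improved.} A homogeneous slab never attains this slope:
all the terms of its series are non-negative, which limits the slope to $1/4$.

In a single material, Eq.~(\ref{series}) gives
$|d\ln W/d\ln s|\le(W_0-W_\infty)/4W_\infty\le\beta_0/4$. For the Seebeck
coefficient itself we thus have
\begin{equation}
\left|\frac{d\alpha}{d\ln\tau}\right|\le
\frac{g+c_n+c_p}{e}\,(1+\beta_0)\left[\exp(-1)+\frac{\beta_0}{4}\right],
\end{equation}
whatever the profiles of doping and lifetime.

\section{The Number of Sign Reversals of Thermo-E.M.F.}\label{s:rev}
Three layers already give two reversals. Let the layers $k=0,1,2$ have $t$ close
to $0$, $1$, $0$, as in an $n$--$p$--$n$ structure. In the limit (\ref{stages}),
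\[
f=\frac{\nu_0s}{(s+\nu_0)(s+\nu_1)},\qquad
\max_sf=\left(1+\sqrt{\nu_1/\nu_0}\right)^{-2}.
\]
If $0<\chi\le1/2$ and $\nu_0>6\nu_1$, the e.m.f. is negative at short and at
long lifetimes, and positive in between.

Longer stacks need a greater contrast of doping, which the gap restricts. To see
how much oscillation is possible, we estimate the total variation
$\operatorname{Var}f=\int_0^\infty|df/ds|\,ds$ in terms of the contrast
\begin{equation}
K=\langle h,h\rangle\int_0^Lz_n\,dx
=\frac1{D^2}\int_0^L\frac{\gamma^2}{z}\,dx\int_0^Lz_n\,dx .
\label{K}
\end{equation}
It does not involve $r(x)$ or the contact resistances (\ref{contact}). The
series (\ref{series}) and the Cauchy--Schwarz inequality give only
$\operatorname{Var}f\le\sqrt K$. We shall replace the root by a logarithm.

In a regular structure, put $X=\exp(-\theta H)h\ge0$ and
$Y=\exp(-\theta H)t\in[0,1]$. Then $m(2\theta)=\langle X,Y\rangle$, and for
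$\theta>0$
\begin{equation}
\frac{d}{d\theta}\,m(2\theta)=-2\int_0^L\frac{X'Y'}{r}\,dx .
\label{dm}
\end{equation}
For a constant $c>0$, consider the non-negative function
\begin{equation}
B(X,Y)=2\left[(X+c)\ln\left(1+\frac Xc\right)-X\right]
+X\left(Y-\tfrac12\right)^2+cY^2 .
\end{equation}
Its second derivatives are $B_{XX}=2/(X+c)$, $B_{XY}=2Y-1$ and
$B_{YY}=2(X+c)$. Integration by parts yields
\begin{equation}
-\frac{d}{d\theta}\int_0^LBz\,dx
=\int_0^L\left[\frac{2X'^2}{X+c}+2(2Y-1)X'Y'+2(X+c)Y'^2\right]\frac{dx}{r}
\ge2\int_0^L\frac{|X'Y'|}{r}\,dx .
\label{bell}
\end{equation}
Here the first and third terms together are at least $4|X'Y'|$, while the second
is at least $-2|X'Y'|$.

We compare Eqs.~(\ref{dm}) and (\ref{bell}) and integrate over $\theta$. Using
$B\ge0$, $c\ln(1+h/c)\le h$ and $t^2z\le z_n$, we find
\[
\operatorname{Var}m\le\int_0^LB(h,t)\,z\,dx
\le2\int_0^L\ln\left(1+\frac hc\right)hz\,dx+\frac14+c\int_0^Lz_n\,dx .
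\]
Since $hz\,dx$ has total mass one, Jensen's inequality bounds the first term by
$2\ln(1+\langle h,h\rangle/c)$. We choose $1/c=\int z_n\,dx$. The function
$f(s)=\int_0^\infty\exp(-w)\,m(w/s)\,dw$ is an average of rescaled copies of
$m$, so $\operatorname{Var}f\le\operatorname{Var}m$. Hence \emph{in every planar
structure}
\begin{equation}
\operatorname{Var}f\le2\ln(1+K)+\frac54 .
\label{var}
\end{equation}
For a structure with sheets or contacts, add a small constant to $z_n,z_p,r$ and
let it tend to zero. The quantity $K$ tends to its value (\ref{K}), and the
variation cannot increase in a pointwise limit.

Let us apply this to the material of Sec.~\ref{s:mat}, with ideal contacts or
those of Eq.~(\ref{contact}). We count as a \emph{reversal} a passage of
$\alpha(s)$ from a value at least $\alpha_d/4$ to a value at most $-\alpha_d/4$,
or back. Let ${\cal N}(g)$ be the greatest number of reversals over all
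non-degenerate doping profiles and all $r(x)$.

Since $\gamma$ is constant in the semiconductor, Eqs.~(\ref{mat})--(\ref{zmat})
give
\[
K\le\frac{\max z_n}{z_{\min}}\le1+\tfrac12\exp\left(\frac g2-g_0-u_*\right).
\]
Thus $\operatorname{Var}f\le g+O(1)$. By Eq.~(\ref{alpha}), each reversal
changes $f$ by at least $1/[2(1+\beta_0)]$. Because $g\beta_0\to0$, it follows
that ${\cal N}\le2g+O(1)$.

For the opposite estimate we use the stack (\ref{stack}) with $u_0=0$ and the
fixed value $\eta=1/30$. Let the types of the layers $k\ge1$ alternate, and put
$\nu_k=\eta^{2k}$. Consider $s=\eta^{2l-1}$, where $1\le l\le N$.

The sum on the right of the first equation (\ref{chain}) is at most one in
modulus. So $y_k\le\eta y_{k+1}+s/\nu_k$, and summation over $k<l$ gives
\[
\sum_{k<l}y_k\le\eta+(\eta+\eta^3+\dots)\le3\eta .
\]
If $l<N$, the same equation at $k=l$, together with (ii), gives
\[
\sum_{k>l}y_k=\sum_{k>l}\pi_k+\frac{\nu_l}{s}\,(y_l-\eta y_{l+1})\le2\eta .
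\]
Hence $y_l\ge1-5\eta$. By (iii), $f\ge1-6\eta$ if the layer $l$ is of $p$-type,
and $f\le6\eta$ if it is of $n$-type.

By Eq.~(\ref{mat}) and (ii), $|\chi-\frac12|\le\eta/2+O(1/g)\le\eta$ for large
$g$. At the $N$ chosen values of $s$, therefore, $f-\chi$ alternates in sign and
has modulus at least $\frac12-7\eta=\frac4{15}>\frac14$. By Eq.~(\ref{alpha})
there are at least $N-1$ reversals. They persist when the profile is smoothed,
because the last inequality is strict.

By (iv), non-degeneracy permits $N=g/(2\ln60)-O(1)$, and $2\ln60<9$. We arrive
at the result that \emph{for all sufficiently large $\varepsilon_g/T$}
\begin{equation}
\frac{\varepsilon_g}{9T}\le{\cal N}\le\frac{2\varepsilon_g}{T}+C ,
\label{count}
\end{equation}
where $C$ does not depend on the gap. This also shows that the logarithm in
Eq.~(\ref{var}) cannot be replaced by a function of slower order of growth.

\section{Conclusion}
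The monotonic dependence of the thermo-e.m.f. on lifetime found in
Refs.~\onlinecite{G02} and \onlinecite{Petrov} is a property of the particular
structures considered there. The law common to all planar structures is
Eq.~(\ref{laplace}), and it cannot be narrowed even within a single doped
material of wide gap. It limits how fast the e.m.f. can vary with lifetime,
while the contrast of doping limits how many times it can swing.

The inequalities (\ref{twopoint}) involve neither the profile $r(x)$ nor the
spectrum $\omega_k$. They can therefore serve to test whether an observed change
of thermo-e.m.f. is explicable by a change of lifetime alone.

The results are confined to linear response, one spatial coordinate, a common
temperature of carriers and phonons, and a proportional change of the
recombination rates. The converse of Eq.~(\ref{laplace}) is a statement of
approximation at large $\varepsilon_g/T$. The stacks used in
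Eq.~(\ref{count}) require a range of lifetimes exponential in the number of
reversals, so only the first few reversals could be of practical interest. The
limiting value of ${\cal N}T/\varepsilon_g$, if it exists, remains to be found.

\end{document}
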